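\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title[A sharp phase transition]{A sharp phase transition for random matrices with independent diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider symmetric random matrices whose diagonals are independent and share one, otherwise arbitrary, correlation matrix. We show that the semicircle law holds if and only if the mean square correlation along a diagonal tends to zero. Every other limiting spectral distribution has a Gaussian tail. We determine its exponent and the corresponding growth of the largest eigenvalue. For stationary diagonals the limit always exists, and we compute it from the atoms of the spectral measure. The laws of Friesen and L\"owe correspond to a single atom at zero.
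\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wigner \cite{Wig}, one of the recurring questions about large random matrices has been how much dependence between the entries their spectrum can tolerate. To fix notation, let $\{a_n(p,q),\,1\le p\le q\le n\}$ be real random variables and put
\[
\X_n(p,q)=\X_n(q,p)=n^{-1/2}a_n(p,q).
\]
We write $\lambda_1^{(n)}\le\dots\le\lambda_n^{(n)}$ for the eigenvalues of $\X_n$ and $\mu_n=\frac1n\sum_k\delta_{\lambda_k^{(n)}}$ for their empirical distribution. For i.i.d.\ standardized entries, $\mu_n$ tends to the semicircle law, which has density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. This remains true under many forms of weak dependence, see e.g.\ \cite{HKW}, \cite{FKK}.

At the other extreme are Toeplitz matrices, whose diagonals are independent but constant. Bryc, Dembo and Jiang \cite{BDJ} and Hammond and Miller \cite{HM} found that their limiting distribution has unbounded support. Sen and Vir\'ag \cite{SV} proved that $\lambda_n^{(n)}/\sqrt{2\log n}\to0.8288\ldots$ in this case, and Onatski \cite{Ona} treated rectangular Toeplitz matrices.

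Matrices with independent diagonals connect the two situations. Friesen and L\"owe obtained the semicircle law when the correlations along a diagonal decay quickly \cite{FLb}. In \cite{FLa} they assumed instead that any two entries of a diagonal have the same covariance $c_n\to c$, and that all moments are bounded. They showed that $\mu_n$ then tends to a law $\nu_c$, which is the semicircle law only for $c=0$. For stationary ergodic diagonals, L\"owe \cite{Low} proved the semicircle law if the correlations tend to zero, and excluded it if they have one sign and stay away from zero. Very general sufficient conditions also follow from the theory of intrinsic freeness \cite{BBvH}, \cite{BvH}, \cite{BKN}. These results do not say what happens for strong correlations that oscillate or are not stationary.

The present paper locates the transition for an arbitrary correlation matrix common to the diagonals. The order parameter is the mean square correlation. For spin systems this is the mean square overlap of two replicas, so the spectrum detects the spin glass transition of the Sherrington--Kirkpatrick model just as it detects the Curie--Weiss transition in \cite{FLa}.

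The sufficiency of our condition is essentially known. Given enough moments, it follows from the argument of \cite{Low}, or from \cite{BBvH} and \cite{BvH}. The new results are its necessity, the exact tail of all other limits, the corresponding law for $\lambda_n^{(n)}$, and the limit for every stationary sequence. To our knowledge the tail exponent is new even for Toeplitz matrices. Necessity cannot be read off from the fourth moment, as it is in \cite{Low}, because some of the new limits share their fourth moment with the semicircle law.

We state the assumptions and results in Section 2, describe the stationary limits in Section 3, and give examples in Section 4. The proofs occupy Sections 5 and 6.

\section{Main Results}

We work under the following conditions.

\begin{enumerate}
\item[(A1)] $\E[a_n(p,q)]=0$, $\E[a_n(p,q)^2]=1$, and for every $\eps>0$,
\[
\Delta_n(\eps):=\frac1{n^2}\sum_{p\le q}\E\big[a_n(p,q)^2;\ |a_n(p,q)|>\eps\sqrt n\big]\to0 .
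\]
\item[(A2)] The vectors $(a_n(p,p+r))_{1\le p\le n-r}$, $0\le r\le n-1$, are independent.
\item[(A3)] There is an $n\times n$ correlation matrix $\Sigma_n$ such that, for all $r$ and all $p,q\le n-r$,
\[
\cov(a_n(p,p+r),a_n(q,q+r))=\Sigma_n(p,q).
\]
\end{enumerate}

Conditions (A2) and (A3) hold whenever the diagonals are initial segments of independent copies of one standardized random vector. Some statements need more than Lindeberg's condition (A1), namely

\begin{enumerate}
\item[(A4)] $\sup_{n,p,q}\E|a_n(p,q)|^{\vartheta}<\infty$ for some $\vartheta>4$.
\end{enumerate}

For $v,w\in\C^n$ define $s_n(v,w)\ge0$ by
\[
s_n(v,w)^2=\frac2n\sum_{r=1}^{n-1}\E\Big|\sum_{p=1}^{n-r}a_n(p,p+r)\,\bar v_p\,w_{p+r}\Big|^2 .
\]
The spectrum is governed by two numbers in $[0,1]$ which depend only on $\Sigma_n$:
\[
Q_n=\frac1{n^2}\sum_{p,q=1}^n\Sigma_n(p,q)^2,\qquad \sigma_n=\max_{\|v\|=1}s_n(v,v).
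\]
Unless stated otherwise, convergence of $\mu_n$ means weak convergence in probability to a nonrandom law.

\begin{theorem}\label{main}
Let {\rm(A1)}, {\rm(A2)} and {\rm(A3)} hold.
\begin{enumerate}
\item[(i)] $\mu_n$ converges to the semicircle law if and only if $Q_n\to0$.
\item[(ii)] Every subsequence of $(\mu_n)$ has a convergent subsequence. Whether a subsequence converges, and to which limit, depends only on the matrices $\Sigma_n$. If $\mu_n\to\nu$ along a subsequence, then $\nu$ is symmetric and $\sigma_n$ tends to some $\sigma$ along that subsequence. If $\sigma=0$, then $\nu$ is the semicircle law. If $\sigma>0$, then
\begin{equation}\label{tail}
\lim_{x\to\infty}\frac{\log\nu((x,\infty))}{x^2}=-\frac1{2\sigma^2}.
\end{equation}
\item[(iii)] If {\rm(A4)} holds as well, then the convergence of $\mu_n$ in {\rm(i)} and {\rm(ii)} is almost sure, and
\begin{equation}\label{top}
\frac{\lambda_n^{(n)}}{\sqrt{2\log n}}-\sigma_n\to0\quad\text{in probability.}
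\end{equation}
\end{enumerate}
\end{theorem}

In particular, the semicircle law is the only possible limit with compact support.

If the correlations are asymptotically stationary, the limit exists and can be computed. Let $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and consider the condition

\begin{enumerate}
\item[(A5)] There is a symmetric probability measure $\rho$ on $\T$ such that, with $\hat\rho(j)=\int e(j\alpha)\rho(d\alpha)$,
\[
\frac1{n^2}\sum_{p,q=1}^n|\Sigma_n(p,q)-\hat\rho(p-q)|\to0.
\]
\end{enumerate}

The law $\nu_\rho$ and the constants $K$ and $\kappa(\rho)$ in the next theorem are defined in Section 3.

\begin{theorem}\label{stat}
Under {\rm(A1)}, {\rm(A2)}, {\rm(A3)} and {\rm(A5)}, we have $\mu_n\to\nu_\rho$ and $\sigma_n^2\to K\kappa(\rho)$. The law $\nu_\rho$ is the semicircle law if and only if $\rho$ has no atoms.
\end{theorem}

\section{The Limiting Distribution $\nu_\rho$}

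Let $\mathcal{PP}(2k)$ be the set of pair partitions of $\{1,\dots,2k\}$, and write the blocks of $\pi\in\mathcal{PP}(2k)$ as $b=\{i_b<j_b\}$. A starting point $y_0$ and steps $u=(u_b)_{b\in\pi}$ determine a closed path $y_0,y_1,\dots,y_{2k}$ by
\begin{equation}\label{path}
y_{i_b}-y_{i_b-1}=u_b,\qquad y_{j_b}-y_{j_b-1}=-u_b .
\end{equation}
The \emph{Toeplitz volume} $p_T(\pi)$ of \cite{BDJ} is the Lebesgue measure of the set of $(y_0,u)\in\R^{k+1}$ whose path stays in $[0,1]$. It is at most $1$, and it equals $1$ for non-crossing $\pi$.

\begin{definition}
The \emph{crossing matrix} $M_\pi$ is the antisymmetric matrix indexed by the blocks of $\pi$ with
\[
M_\pi(b,b')=-M_\pi(b',b)=1\quad\text{if } i_b<i_{b'}<j_b<j_{b'},
\]
and all other entries zero.
\end{definition}

Adding up the steps strictly between $i_b$ and $j_b$ gives
\begin{equation}\label{shift}
y_{j_b-1}-y_{i_b}=(M_\pi u)_b .
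\end{equation}
We define $\nu_\rho$ as the symmetric law with even moments
\begin{equation}\label{mom}
\int x^{2k}d\nu_\rho=\sum_{\pi\in\mathcal{PP}(2k)}p_T(\pi)\;\rho^{\otimes k}\big(\{\theta\in\T^k:\ M_\pi\theta=0\}\big).
\end{equation}
Its existence follows from Lemma \ref{limit} below. It is unique by Carleman's criterion, since \eqref{mom} is at most $(2k-1)!!$.

If a block $b$ is crossed by another block, the equation $M_\pi\theta=0$ determines $\theta_b$ from the remaining coordinates. Hence $\nu_\rho$ depends only on the atoms $\rho_\theta:=\rho(\{\theta\})$. If there are none, only non-crossing partitions contribute and $\nu_\rho$ is the semicircle law. With the volumes computed in \cite{HM}, the fourth and sixth moments are
\begin{equation}\label{six}
2+\frac23\rho_0^2\qquad\text{and}\qquad 5+4\rho_0^2+\frac32\rho_0\sum_\theta\rho_\theta^2+\frac12\sum_\theta\rho_\theta^3 .
\end{equation}

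To describe the tail, let $(f\star f)(y)=\int\overline{f(x)}f(x+y)dx$ and put
\[
K=\sup_f\int_\R|f\star f|^2,\qquad
\kappa(\rho)=\sup_w\sum_{\theta,\theta'}w(\theta)w(\theta')\rho_{\theta-\theta'} .
\]
Here $f$ ranges over the unit vectors of $L^2(\R)$ supported in $[0,1]$, and $w$ over the finitely supported probability vectors on $\T$. The number $\sqrt K=0.8288\ldots$ is the constant of \cite{SV}. Clearly $\kappa(\rho)>0$ exactly when $\rho$ has an atom.

\section{Examples}

\subsection{Toeplitz Matrices and Exchangeable Random Variables}
Let $\Sigma_n(p,q)=c_n\to c$ for $p\ne q$. Then $c\in[0,1]$, and (A5) holds with $\rho=c\delta_0+(1-c)\mathrm{Leb}$. Each crossed block contributes a factor $c$ to \eqref{mom}, so $\nu_\rho=\nu_c$. We recover the theorem of \cite{FLa}, with (A4) in place of moments of all orders. Since $\kappa(\rho)=c$, we also obtain, for $c>0$,
\[
\log\nu_c((x,\infty))\sim-\frac{x^2}{2Kc},\qquad \lambda_n^{(n)}\sim\sqrt{2Kc\log n}\quad\text{in probability}.
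\]
For the Curie--Weiss model, $c$ is the squared spontaneous magnetization \cite{FLa}. For Toeplitz matrices $c=1$, and the second relation is due to \cite{SV}, where moments of some order above $2$ suffice.

\subsection{Stationary Sequences}
Fill the diagonals with independent copies of a stationary sequence with mean $0$, variance $1$ and spectral measure $\rho$. Theorem \ref{stat} applies with no further assumption. For identically distributed diagonals this settles all cases left open in \cite{Low}. In particular, a probability preserving transformation is weakly mixing if and only if each of its standardized real $L^2$ observables yields the semicircle law.

Ergodicity is not enough. Take the sequence $\sqrt2\cos(2\pi(\alpha p+U))$, $p\ge1$, with $U$ uniform on $\T$ and $0<\alpha<1/2$. Then $\rho=\frac12(\delta_\alpha+\delta_{-\alpha})$. By \eqref{six}, the fourth moment of $\nu_\rho$ is $2$, as for the semicircle law, but the sixth is $5+\frac18$. The Motzkin--Straus theorem \cite{MS} gives $\kappa(\rho)=1/4$ for $\alpha\ne1/3$, and $\kappa(\rho)=1/3$ for $\alpha=1/3$.

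\subsection{Spin Systems}
Let the diagonals be cut from independent copies of a centered random vector $x\in\{-1,1\}^n$. If $x'$ is an independent copy of $x$, then
\[
Q_n=\E\Big[\Big(\frac1n\sum_px_px_p'\Big)^2\Big].
\]
For the Ising chain with free boundary at inverse temperature $\beta_n\ge0$, we have $\Sigma_n(p,q)=(\tanh\beta_n)^{|p-q|}$. So the semicircle law holds exactly when $ne^{-2\beta_n}\to\infty$.

For a nonstationary example, take the Sherrington--Kirkpatrick model. The probability of $x$ is proportional to $\exp(\beta n^{-1/2}\sum_{p<q}g_{pq}x_px_q)$, with independent standard Gaussian couplings $g_{pq}$. Use the same couplings for all diagonals. Given $g$, conditions (A1)--(A4) hold. The average of $Q_n$ over $g$ tends to the second moment of the Parisi measure \cite{Pan}, which vanishes if and only if $\beta\le1$ \cite{ALR}, \cite{Ton}. Apply Theorem \ref{main} conditionally on $g$, along almost surely convergent subsequences. It follows that, under the joint law of couplings and spins, $\mu_n$ tends to the semicircle law if and only if $\beta\le1$.

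\subsection{The Role of (A3)}
Some relation between the covariances of different diagonals is needed. Let $a_n(p,p+r)=\eta_{p,r}\xi_r$ with independent uniform signs $\eta_{p,r}$ and $\xi_r$. This is a Wigner matrix, so by Fubini's theorem the semicircle law holds for almost every fixed $\eta$. Yet for fixed $\eta$ all correlations within a diagonal are $\pm1$. A similar conditioning appears in \cite{BaT}.

\section{Proof of Theorem \ref{main}}

Let $\G_n$ be the centered Gaussian matrix with the same covariances as $\X_n$, and let $\bar\mu_n$ be its expected empirical spectral distribution. We first pass from $\X_n$ to $\G_n$, and then estimate the number of large eigenvalues of $\G_n$ from both sides. All arguments apply equally along subsequences.

We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_k$ for Schatten norms, and $C$ for constants independent of $n$. We decompose $\X_n=\sum_{r=0}^{n-1}Z_r$, where $Z_r$ holds the entries with $|p-q|=r$. Given $\eps>0$, we split $Z_r=Z_r'+Z_r''$, where $Z_r'$ holds the entries of modulus at most $\eps$. Then
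\begin{equation}\label{Z}
\|Z_r'\|\le2\eps,\qquad\sum_r\E\|Z_r\|_2^2=n,\qquad\sum_r\E\|Z_r''\|_2^2\le2n\Delta_n(\eps).
\end{equation}

\subsection{The expected empirical spectral distribution}

We use Lindeberg's replacement method (cf.\ \cite{Cha}), one diagonal at a time.

\begin{lemma}\label{univ}
The sequences $\E\mu_n$ and $\bar\mu_n$ are tight. If one of them converges along a subsequence, so does the other, with the same limit.
\end{lemma}

\begin{proof}
Both have second moment $1$, so they are tight and it suffices to compare Stieltjes transforms at a fixed $z\notin\R$. Replace the $Z_r$ successively by independent Gaussian counterparts. At step $r$, let $B$ be the sum of the other diagonals, and let $Z$ be $Z_r$ or its counterpart. With $U=(B-z)^{-1}$ and $\tilde U=(B+Z-z)^{-1}$,
\[
\tilde U=U-UZU+UZUZU-UZUZ(U-\tilde U).
\]
The first three terms have the same expectation for both choices of $Z$. In the last term, split the first factor $Z$ as $Z'+Z''$. Since $\|U-\tilde U\|_2\le C\|Z\|_2$ and $\|U-\tilde U\|\le C$, its trace has modulus at most
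\[
C\big(\eps\|Z\|_2^2+\|Z''\|_2\|Z\|_2\big).
\]
Sum over $r$, divide by $n$, and use \eqref{Z} for both matrices together with the Cauchy--Schwarz inequality. The Stieltjes transforms differ by at most $C\eps+o(1)$, and $\eps$ is arbitrary.
\end{proof}

Let $S_n(\pi)$ be the set of $(y_0,u)\in\Z^{k+1}$ whose path \eqref{path} stays in $\{1,\dots,n\}$, and put $m_b=\min(y_{i_b-1},y_{i_b})$.

\begin{lemma}[cf.\ \cite{BDJ}, \cite{FLa}]\label{wick}
The measure $\bar\mu_n$ is symmetric, and for fixed $k$,
\[
\int x^{2k}d\bar\mu_n=\frac1{n^{k+1}}\sum_{\pi\in\mathcal{PP}(2k)}\ \sum_{S_n(\pi)}\ \prod_{b\in\pi}\Sigma_n\big(m_b,m_b+(M_\pi u)_b\big)+O(1/n).
\]
In particular, every limit point of $\bar\mu_n$ has moments of all orders.
\end{lemma}

\begin{proof}
Symmetry holds because $-\G_n$ has the law of $\G_n$. Expand $\tr\G_n^{2k}$ over closed paths and apply Wick's formula. By (A2), a path contributes to $\pi$ only if the two steps of each block are equal or opposite. Suppose that they are equal and nonzero for a nonempty set of blocks. Since the path is closed, the steps of these blocks sum to zero, which leaves $O(n^k)$ paths. The remaining paths form $S_n(\pi)$. For them, \eqref{shift} shows that the entry used at step $j_b$ is the one used at step $i_b$, moved along its diagonal by $(M_\pi u)_b$. Finally, $\#S_n(\pi)\le n^{k+1}$, so the moments are bounded in $n$.
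\end{proof}

\begin{lemma}\label{limit}
Under {\rm(A5)}, $\bar\mu_n\to\nu_\rho$. If $Q_n\to0$, then $\bar\mu_n$ tends to the semicircle law.
\end{lemma}

\begin{proof}
In Lemma \ref{wick}, an uncrossed block gives the factor $1=\hat\rho(0)$. If $b$ is crossed by $b'$, then prescribing $m_b=p$ and $m_b+(M_\pi u)_b=q$ determines $u_{b'}$ and $y_0$ from the other $k-1$ steps. So each pair $(p,q)$ occurs at most $(2n)^{k-1}$ times. All factors are bounded by $1$. Hence (A5) allows us to replace them one by one by $\hat\rho((M_\pi u)_b)$, at a total cost $o(1)$. The term of $\pi$ becomes
\[
\int_{\T^k}\frac1{n^{k+1}}\sum_{S_n(\pi)}e\big(-u\cdot M_\pi\theta\big)\,\rho^{\otimes k}(d\theta).
\]
If $M_\pi\theta=0$, the integrand is a Riemann sum for $p_T(\pi)$. If $(M_\pi\theta)_b\ne0$ for some $b$, fix all variables except $u_b$. Then $u_b$ runs through an interval and the geometric sum is bounded, so the integrand tends to zero. Dominated convergence gives \eqref{mom}, and the method of moments gives the first claim.

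If $Q_n\to0$, then (A5) holds with Lebesgue measure, which has no atoms.
\end{proof}

\subsection{Lower bounds}

We begin by showing that $Q_n$ and $\sigma_n$ vanish together.

\begin{lemma}\label{Qs}
We have $Q_n^2/32-1/n\le\sigma_n^2\le\sqrt{Q_n}$. Replacing $\Sigma_n$ by another correlation matrix $\Sigma_n'$ changes $\sigma_n^2$ by at most $\|\Sigma_n-\Sigma_n'\|_2/n$.
\end{lemma}

\begin{proof}
For a unit vector $v$ put $y_r(p)=\bar v_pv_{p+r}$ for $p\le n-r$, and $y_r(p)=0$ otherwise. Then $s_n(v,v)^2=\frac2n\sum_{r\ge1}\langle y_r,\Sigma_ny_r\rangle$ and $\sum_{r\ge1}\|y_r\|^2\le\frac12$. This gives the upper bound and the last claim.

For the lower bound, let $\alpha=\|\Sigma_n\|/n$. Since $\tr\Sigma_n=n$, we have $Q_n\le\alpha\le1$. Let $f$ be a real top eigenvector with $\|f\|^2=\alpha n$. Then $ff^T\le\Sigma_n$, and so $|f_p|\le1$. Put $m=\lfloor\alpha n/4\rfloor$. We may assume $m\ge1$, as the bound is trivial otherwise.

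Let $J$ consist of the last $2m$ indices. The other indices carry at least $\alpha n/2$ of the sum $\sum f_p^2$, and they split into at most $n/m$ intervals of length at most $m$. One of these intervals, $I$, satisfies $\sum_If_p^2\ge\alpha m/2$. Put $v=f1_I/\|f1_I\|$ and $w=1_J/\sqrt{2m}$. There are at least $m$ values of $r$ with $I+r\subset J$, and for each of them $|\sum_pf_pv_pw_{p+r}|^2\ge\alpha/4$. Thus $s_n(v,w)^2\ge m\alpha/(2n)$.

The vectors $v_\theta=(v+e(\theta)w)/\sqrt2$ have norm $1$. By orthogonality of characters,
\[
\sigma_n^2\ge\int_\T s_n(v_\theta,v_\theta)^2d\theta\ge\frac14s_n(v,w)^2\ge\frac{\alpha^2}{32}-\frac1n.\qedhere
\]
\end{proof}

Since the diagonals are independent, modulating one good test vector produces a number of them proportional to $n$. For Toeplitz matrices, Meckes \cite{Me7} used modulations of the constant vector in this way.

\begin{lemma}\label{lower}
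Suppose that $\sigma_n\to\sigma>s>0$. Then $\lambda_{\max}(\G_n)\ge s\sqrt{2\log n}$ with probability tending to $1$. If moreover $\bar\mu_n\to\nu$, then
\[
\liminf_{x\to\infty}x^{-2}\log\nu((x,\infty))\ge-1/(2s^2).
\]
\end{lemma}

\begin{proof}
Let $v$ be a maximizer in the definition of $\sigma_n$. Obtain $u$ from $v$ by setting to zero the coordinates of modulus greater than $A/\sqrt n$. Then $\sum_p|v_p-u_p|\le\sqrt n/A$. By the inequalities of Minkowski and Young, both $s_n(y,w)$ and $s_n(w,y)$ are at most $\sqrt{2/n}\,\|w\|\sum_p|y_p|$. Therefore $s_n(u,u)\ge\sigma_n-3/A$.

For $t\in\Z_n=\Z/n\Z$, put $u^t_p=e(pt/n)u_p$. Then $\|u^t\|\le1$ and
\begin{equation}\label{frame}
\sum_tu^t(u^t)^*=n\,\mathrm{diag}(|u_p|^2)\le A^2 .
\end{equation}
Consider the centered Gaussian variables
\[
V_t=\langle u^t,\G_nu^t\rangle=\zeta_0+2\re\sum_{r\ge1}\zeta_re(rt/n),
\]
where $\zeta_r=\sum_p\G_n(p,p+r)\bar u_pu_{p+r}$. The $\zeta_r$ are independent, and $\E|\zeta_r|^2\le1/n$. By Parseval's identity, the covariance matrix of $(V_t)$ has norm at most $4$. The average of $e(2rt/n)$ over $t$ vanishes for $1\le r<n$ unless $2r=n$, so
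\[
\frac1n\sum_t\E V_t^2\ge s_n(u,u)^2-\frac2n .
\]
Fix $s'\in(s,\sigma)$. For suitable $A$ and $\delta>0$, this average is at least $s'^2+4\delta$ for large $n$. As $\E V_t^2\le4$, at least $\delta n$ indices satisfy $\E V_t^2\ge s'^2$.

Fix $0<\eta<s'^2-s^2$. Each row of the covariance matrix has at most $16/\eta^2$ entries above $\eta$. Among the indices just found, we can therefore select a set $T$ with $\#T\ge n/C$ and pairwise covariances at most $\eta$. The Sudakov--Fernique inequality gives
\[
\E\max_{t\in T}V_t\ge(1-o(1))\sqrt{2(s'^2-\eta)\log n}.
\]
The maximum has variance at most $4$ by the Gaussian Poincar\'e inequality. When it is positive, it is a lower bound for $\lambda_{\max}(\G_n)$. This proves the first claim.

Now let $x>0$ and $\varphi(y)=(y-x)_+$. Since $\varphi$ is convex and $\varphi(0)=0$, Jensen's inequality gives $\langle u^t,\varphi(\G_n)u^t\rangle\ge\varphi(V_t)$. By \eqref{frame},
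\[
\int\varphi\,d\bar\mu_n\ge\frac1{A^2n}\sum_t\E\varphi(V_t)\ge\frac\delta{A^2}\,\E(sg-x)_+,
\]
where $g$ is standard normal. The second moments are bounded, so this inequality passes to $\nu$. Its right hand side is $\exp(-(1+o(1))x^2/(2s^2))$ as $x\to\infty$. By H\"older's inequality, $\int\varphi\,d\nu\le C_k\,\nu((x,\infty))^{1-1/k}$ for every $k$. Let $x\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Upper bounds}

We need two moment inequalities. The first is the matrix Rosenthal inequality \cite[Corollary 7.4]{MJC}. For independent positive semidefinite random matrices $H_i$ and even $k$,
\begin{equation}\label{ros}
\E\tr\Big(\sum_iH_i\Big)^k\le C_k\Big(\tr\Big(\sum_i\E H_i\Big)^k+\sum_i\E\tr H_i^k\Big),
\end{equation}
where $C_k$ depends only on $k$. The second is a moment form of a theorem of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang. We include their short argument.

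\begin{lemma}[cf.\ \cite{BKN}, Theorem 1.5]\label{fock}
Let $R=\sum_ig_iA_i$, with independent standard normal $g_i$ and real symmetric $n\times n$ matrices $A_i$. Put $a^2=\|\E R^2\|$ and $v=\max_{\|u\|=1}\|\sum_iu_iA_i\|_2$. Then
\[
\frac1n\E\tr R^{2k}\le4^k\big(a^2+k\min(a,v)^2\big)^k .
\]
\end{lemma}

\begin{proof}
On $\R^n$-valued polynomials $\psi$ in the $g_i$, multiplication by $R$ equals $\mathcal L+\mathcal L^*$, where $\mathcal L=\sum_iA_i(g_i-\partial_i)$. Gaussian integration by parts gives
\[
\E\|\mathcal L\psi\|^2=\sum_i\E\|A_i\psi\|^2+\sum_{i,j}\E\langle A_i\partial_j\psi,A_j\partial_i\psi\rangle .
\]
For vectors $x_i$, the Cauchy--Schwarz inequality bounds $\sum_{i,j}\langle A_ix_j,A_jx_i\rangle$ by $a^2\sum_i\|x_i\|^2$. With $B_p=\sum_ix_i(p)A_i$, the same sum equals
\[
\sum_{p,q,l}B_p(l,q)B_q(l,p)\le\sum_p\|B_p\|_2^2\le v^2\sum_i\|x_i\|^2 .
\]
If $\psi$ has degree at most $k$, then $\sum_i\E\|\partial_i\psi\|^2\le k\E\|\psi\|^2$. So on such polynomials $\mathcal L$ has norm at most $(a^2+k\min(a,v)^2)^{1/2}$. The same holds for $\mathcal L^*$, which lowers the degree. Apply this $k$ times, starting from each basis vector of $\R^n$.
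\end{proof}

For a Hermitian matrix $A$, let $N(A,y)$ be the number of its eigenvalues greater than $y$. By Weyl's inequalities,
\begin{equation}\label{weyl}
N(A+A',y+y')\le N(A,y)+N(A',y').
\end{equation}
The following estimate, which is uniform in $\Sigma_n$, is the main step of the proof.

\begin{lemma}\label{upper}
For every $\eps\in(0,1)$ there are $b,x_0,n_0>0$, depending only on $\eps$, such that for $n\ge n_0$ and $x\ge x_0$,
\[
\E\,N\big(\G_n,(\sigma_n+34\eps)x\big)\le ne^{-x^2/2}+e^{-bx^2/3}.
\]
\end{lemma}

As Sen and Vir\'ag \cite{SV} did for Toeplitz matrices, we pass to Fourier variables, discard the small ones and group the others into clusters. In their case the interaction of two frequencies decays with their distance. Here there is no such decay. We therefore define the clusters by the large values of the interaction. The remaining interactions are controlled by a decoupling argument of the kind used for random paving \cite{BT}, \cite{Tro}.

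\begin{proof}
Let $L=\lceil\eps^{-2}\rceil$ and $n\ge L$. Throughout, $x$ is large in terms of $\eps$ only, and constants $C$ depend only on $\eps$.

\smallskip
\emph{First step: reduction to finite rank.}
Write $\Sigma_n=\sum_jf_jf_j^T$ with orthogonal real vectors $f_j$ of decreasing norm. Then $\sum_jf_j(p)^2=1$, and $\|f_j\|^2\le\eps^2n$ for $j>L$. With independent standard normal $\xi_{j,r}$, we may take
\[
\G_n(p,p+r)=n^{-1/2}\sum_jf_j(p)\xi_{j,r}.
\]
Divide $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_L$ of length at most $2\eps^2n$. Write $p\prec q$ if $p$ lies in an earlier interval than $q$. Decompose $\G_n=R_1+R_2+Y$ as follows. The matrix $R_1$ contains the terms with $j>L$. The matrix $R_2$ contains the terms with $j\le L$ whose row and column lie in the same interval.

For $R=R_1$ or $R_2$ and $p\ne q$, only $l=(p+q)/2$ can contribute to $\sum_l\E R(p,l)R(l,q)$, and it contributes at most $1/n$ in modulus. Taking row sums gives $\|\E R_1^2\|\le2$ and $\|\E R_2^2\|\le4\eps^2$. For $R_1$, orthogonality of the $f_j$ gives $v^2\le2\eps^2$ in Lemma \ref{fock}. With $k=\lceil x^2\rceil$, that lemma yields
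\[
\Big(\frac1n\E\tr(R_1+R_2)^{2k}\Big)^{1/2k}\le2\sqrt{2+2k\eps^2}+4\eps\sqrt{k+1}\le7\eps x .
\]
Since $7/20<1/e$, Markov's inequality gives
\begin{equation}\label{rest}
\E N(R_1+R_2,20\eps x)\le ne^{-2x^2}.
\end{equation}

\smallskip
\emph{Second step: Fourier variables.}
For $t\in\Z_n$ define $z(t)\in\C^L$ by $z_j(t)=n^{-1/2}\sum_{r=0}^{n-1}\xi_{j,r}e(rt/n)$. We call the sets $\{t,-t\}$ \emph{orbits}. We have $z(-t)=\overline{z(t)}$, and different orbits are independent. The vector $z(t)$ is standard complex Gaussian if $2t\ne0$, and standard real Gaussian otherwise. Fourier inversion gives $Y=\sum_tY_t$, where $Y_t$ is Hermitian, vanishes on the blocks $I_l\times I_l$, and satisfies
\[
Y_t(p,q)=\frac1n\sum_{j\le L}z_j(t)f_j(p)e((p-q)t/n),\qquad p\prec q.
\]
For $T\subset\Z_n$ put $Y_T=\sum_{t\in T}Y_t$ and $\chi_T=(2\sum_{t\in T}\|z(t)\|^2)^{1/2}$. We claim that
\begin{equation}\label{YT}
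\|Y_T\|\le(\sigma_n+2\eps)\chi_T .
\end{equation}
Indeed, for a unit vector $v$ let $c_{j,r}=\sum_{p:\,p\prec p+r}f_j(p)\bar v_pv_{p+r}$. The restriction $p\prec p+r$ is void for $r\ge2\eps^2n$, and $\sum_j|c_{j,r}|^2\le1$ for every $r$. Hence $\frac2n\sum_{j\le L,r}|c_{j,r}|^2\le\sigma_n^2+4\eps^2$. Moreover,
\[
\langle v,Y_Tv\rangle=\frac2n\re\sum_{j\le L,r}c_{j,r}\sum_{t\in T}z_j(t)e(-rt/n).
\]
Now \eqref{YT} follows from the Cauchy--Schwarz inequality and Parseval's identity.

Next we factorize $Y_t$. Put $f_0\equiv1$ and $d=L(L+1)$. Let $\phi(p)\in\R^d$ have coordinates $f_j(p)1_{I_l}(p)$, for $0\le j\le L$ and $1\le l\le L$, so that $\|\phi(p)\|^2\le2$. Define $W_t:\C^n\to\C^d$ and a Hermitian $d\times d$ matrix $D_t$ by
\begin{align*}
W_tv&=n^{-1/2}\sum_pe(-pt/n)v_p\phi(p),\\
\langle w,D_tw\rangle&=2\re\sum_{j=1}^L\sum_{l<l'}z_j(t)\bar w_{j,l}w_{0,l'} .
\end{align*}
Then
\begin{equation}\label{fact}
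Y_t=W_t^*D_tW_t,\qquad\|D_t\|\le L\|z(t)\|,\qquad\sum_tW_t^*W_t\le2,
\end{equation}
the last sum being $\mathrm{diag}(\|\phi(p)\|^2)$. Hence the block matrix $\Gamma=(W_tW_{t'}^*)_{t,t'}$ satisfies $0\le\Gamma\le2$. Its blocks are $\gamma(t-t')$, where $\gamma(t)=\frac1n\sum_p\phi(p)\phi(p)^Te(-pt/n)$. By Parseval's identity,
\begin{equation}\label{gam}
\sum_t\|\gamma(t)\|_2^2\le4 .
\end{equation}
For block matrices such as $\Gamma$, a subscript $T$ denotes the restriction to indices in $T$.

\smallskip
\emph{Third step: clusters.}
Put
\[
b=\frac{\eps^2}{4L^2},\qquad m=\lceil2/b\rceil,\qquad\eta=e^{-bx^2/(6m)},\qquad\omega=\eta^{6m}=e^{-bx^2}.
\]
Let $S=\{t:\|z(t)\|>\eps x/L\}$. This set is a union of orbits, and $\P(t\in S)\le\omega$. By \eqref{fact},
\begin{equation}\label{small}
\|Y_{\Z_n\setminus S}\|\le2\eps x .
\end{equation}
The set $\Lambda=\{0\}\cup\{t:\|\gamma(t)\|_2>\eta\}$ is symmetric, and $\#\Lambda\le\eta^{-3}$ by \eqref{gam}. Join $t$ and $t'$ by an edge if $t-t'\in\Lambda$. A connected set can be grown one point at a time. So the number of connected sets with at most $m$ points is at most
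\[
n(m-1)!\,\eta^{-3(m-1)}\le ne^{bx^2/2}.
\]
Let $\mathcal E$ be the set of $t$ such that $2t$ is a sum of $m$ elements of $\Lambda$. Then $\#\mathcal E\le2e^{bx^2/2}$. If $T$ is connected, has at most $m$ points and avoids $\mathcal E$, then $T\cap(-T)=\emptyset$. For such $T$ the vectors $z(t)$, $t\in T$, are independent, and $\chi_T^2$ is chi-square with at most $2Lm$ degrees of freedom. Therefore
\[
\P(\chi_T>(1+\eps)x)\le e^{-(1/2+\eps)x^2},\qquad \P(T\subset S)\le e^{-2x^2}\ \text{ if }\#T=m .
\]

Call a connected component $T$ of $S\setminus\mathcal E$ \emph{good} if $\#T<m$ and $\chi_T\le(1+\eps)x$. Let $S_0$ be the union of the good components. Any other point of $S\setminus\mathcal E$ lies in a connected set $T\subset S\setminus\mathcal E$ such that either $\#T=m$, or $\#T<m$ and $\chi_T>(1+\eps)x$. A union bound gives
\begin{equation}\label{bad}
\E\#(S\setminus S_0)\le mne^{-(1+\eps)x^2/2}+2e^{-bx^2/2}.
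\end{equation}

\smallskip
\emph{Fourth step: separating the good components.}
Let $\Gamma^\circ$ be the direct sum of the $\Gamma_T$ over the good components. Let $D=\bigoplus_{t\in S_0}D_t$, and let $W$ be the block column $(W_t)_{t\in S_0}$. The matrices $\Gamma_T^{1/2}D_T\Gamma_T^{1/2}$ and $Y_T$ have the same nonzero eigenvalues. So \eqref{YT} and $\sigma_n\le1$ imply
\[
\|(\Gamma^\circ)^{1/2}D(\Gamma^\circ)^{1/2}\|\le(\sigma_n+2\eps)(1+\eps)x\le(\sigma_n+5\eps)x .
\]
Put $\delta=(\eps/L)^2$ and $B=(\Gamma^\circ+\delta)^{1/2}$. We have $\|B-(\Gamma^\circ)^{1/2}\|\le\eps/L$, $\|B\|\le\sqrt3$ and $\|D\|\le2Lx$. Hence $\|BDB\|\le y:=(\sigma_n+12\eps)x$, and so $Y_{S_0}=W^*DW\le yW^*B^{-2}W$. By Sylvester's law of inertia,
\[
N(Y_{S_0},y)\le N(B^{-1}\Gamma_{S_0}B^{-1},1)=N(\Gamma_{S_0}-\Gamma^\circ,\delta).
\]
Let $F$ arise from $\Gamma$ by setting the blocks with $t-t'\in\Lambda$ to zero. Distinct components are not adjacent. Therefore $\Gamma_{S_0}-\Gamma^\circ$ equals $F_{S_0}$ minus its block diagonal part with respect to the components. Restricting a matrix, or taking a block diagonal part, does not increase Schatten norms. Thus, for every $k$,
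\begin{equation}\label{good}
N(Y_{S_0},y)\le(2/\delta)^{2k}\|F_S\|_{2k}^{2k}.
\end{equation}

\smallskip
\emph{Fifth step: the weak interactions.}
Let $k$ now be the least even integer with $k\ge1+3m/b$. We show that
\begin{equation}\label{flat}
\E\|F_S\|_{2k}^{2k}\le Cn\eta^{2k-2}\le Cne^{-x^2}.
\end{equation}
All blocks of $F$ have Hilbert--Schmidt norm at most $\eta$, and $\|F\|\le2+2\#\Lambda\le4\eta^{-3}$. The blocks in positions $(t,-t)$ form a matrix of norm at most $\eta$, whose contribution is at most $Cn\eta^{2k}$.

Color the orbits red or blue by independent fair coins. Let $P$ and $P'$ be the coordinate projections onto the red and the blue part of $S$. The remaining blocks of $F_S$ form $4$ times the average of $PFP'$ over all colorings. By convexity it suffices to bound $\E\|PFP'\|_{2k}^{2k}$ for a fixed coloring. Then $P$ and $P'$ are independent.

Let $P_o$ be the projection belonging to an orbit $o$. Condition on $P$, and apply \eqref{ros} to $H_o=1_{o\subset S}PFP_oFP$, with $o$ blue. This gives
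\[
\E\|PFP'\|_{2k}^{2k}\le C\Big(nd\,(\omega\|F\|^2)^k+\sum_{o\text{ blue}}\E\|PFP_o\|_2^{2k}\Big).
\]
Here $\omega\|F\|^2\le16\eta^2$. Furthermore,
\[
\|PFP_o\|_2^2=\sum_{o'\text{ red}}1_{o'\subset S}\|P_{o'}FP_o\|_2^2 .
\]
The weights in this sum are at most $4\eta^2$, and by \eqref{gam} they add up to at most $8$. The scalar case of \eqref{ros} bounds its $k$-th moment by $C((8\omega)^k+8(4\eta^2)^{k-1})$. This proves \eqref{flat}.

\smallskip
Finally, $Y_{S\setminus S_0}$ has rank at most $d\,\#(S\setminus S_0)$. By \eqref{weyl} and \eqref{small},
\[
N(\G_n,(\sigma_n+34\eps)x)\le N(Y_{S_0},y)+d\,\#(S\setminus S_0)+N(R_1+R_2,20\eps x).
\]
The lemma follows from \eqref{rest}, \eqref{bad}, \eqref{good} and \eqref{flat}.
\end{proof}

\subsection{The largest eigenvalue}

Apply Lemma \ref{upper} with $x^2=2(1+\eps)\log n$, and Lemma \ref{lower} along subsequences on which $\sigma_n$ converges. If the limit is zero, use $\lambda_{\max}(\G_n)\ge\G_n(1,1)$ in place of Lemma \ref{lower}. This proves \eqref{top} for $\G_n$.

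To transfer the result to $\X_n$, put $t=\log n$ and $\Phi(A)=\log\tr e^{tA}$. Then $\lambda_{\max}(A)\le\Phi(A)/t\le\lambda_{\max}(A)+1$. Hence \eqref{top} follows from the next lemma, applied to smooth cutoff functions.

\begin{lemma}
Under {\rm(A4)}, $\E\varphi(\Phi(\X_n))-\E\varphi(\Phi(\G_n))\to0$, uniformly over bounded smooth $\varphi$ whose first three derivatives are bounded by $1$.
\end{lemma}

\begin{proof}
Let $B$ and $Z$ be as in the proof of Lemma \ref{univ}. By Stahl's theorem \cite{Sta}, applied after adding a multiple of the identity to $Z$,
\[
h(s):=\tr e^{t(B+sZ)}=\int e^{sy}\,\tau(dy)
\]
for a positive measure $\tau$ on $[-t\|Z\|,t\|Z\|]$. The derivatives of $\log h$ are the cumulants of the probability measure $e^{sy}\tau(dy)/h(s)$. Let $M(s)$ be its second moment, and put $\psi=\varphi\circ\log h$. The chain rule gives
\[
|\psi''|\le M\le t^2\|Z\|^2,\qquad|\psi'''|\le6t\|Z\|M .
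\]
For $0\le s\le1$ we have $M(s)\le e^{2t\|Z\|}M(0)$. By Duhamel's formula and convexity of the exponential,
\[
M(0)=\frac{t^2}{h(0)}\int_0^1\tr\big(Ze^{utB}Ze^{(1-u)tB}\big)du\le t^2\,\frac{\tr(Z^2e^{tB})}{\tr e^{tB}} .
\]
Since $Z$ and $B$ are independent, $\E M(0)\le t^2\|\E Z^2\|\le4t^2/n$.

The expectation of $\psi(0)+\psi'(0)+\psi''(0)/2$ is the same for both choices of $Z$. Fix $\alpha>0$ with $\alpha(\vartheta-2)<\vartheta/2-2$. The Taylor remainder at $s=1$ is at most $Ctn^{-\alpha}M(0)$ if $\|Z\|\le n^{-\alpha}$, and at most $t^2\|Z\|^2$ in any case. As $\|Z\|$ is at most twice the largest modulus of an entry, $\E\|Z\|^\vartheta\le Cn^{1-\vartheta/2}$. The total error of the $n$ replacements is thus at most
\[
Ct^3n^{-\alpha}+Ct^2n^{\alpha(\vartheta-2)+2-\vartheta/2}\to0.\qedhere
\]
\end{proof}

\subsection{Convergence in Probability and Almost Sure Convergence}

We use Talagrand's inequality in the vector form of \cite{Me4}. If $\Psi$ is a convex function of independent random vectors of norm at most $D$, and is $1$-Lipschitz for the Euclidean norm on the product space, then
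\[
\P(|\Psi-\operatorname{med}\Psi|>u)\le4e^{-u^2/(16D^2)}.
\]

\begin{lemma}\label{conc}
For $f\in C_c^2(\R)$, we have $\int f\,d\mu_n-\E\int f\,d\mu_n\to0$ in probability. Under {\rm(A4)} the convergence is almost sure.
\end{lemma}

\begin{proof}
Such an $f$ is a difference of convex Lipschitz functions, so we may assume instead that $f$ is convex and $1$-Lipschitz. Then $\int f\,d\mu_n$ is a convex, $n^{-1/2}$-Lipschitz function of $(Z_r)_r$ in the Hilbert--Schmidt norm.

Since $\|Z_r'\|_2^2\le2\eps^2n$, relation \eqref{Z} gives
\[
\P\big(\max_r\|Z_r\|_2>2\eps\sqrt n\big)\le\eps^{-2}\Delta_n(\eps).
\]
So there are $\eps_n\to0$ with $p_n:=\P(\max_r\|Z_r\|_2>\eps_n\sqrt n)\to0$. Under (A4), Minkowski's inequality gives $\E\|Z_r\|_2^\vartheta\le C$. In that case we take $\eps_n=n^{-\alpha}$ with $\alpha>0$ and $\vartheta(1/2-\alpha)>2$, which makes $p_n$ summable.

Replace $Z_r$ by $0$ whenever $\|Z_r\|_2>\eps_n\sqrt n$, and apply Talagrand's inequality. We obtain numbers $m_n$ with
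\[
\P\Big(\Big|\int f\,d\mu_n-m_n\Big|>u\Big)\le p_n+4e^{-u^2/(16\eps_n^2)}.
\]
The variables $\int f\,d\mu_n$ are bounded in $L^2$, so $m_n-\E\int f\,d\mu_n\to0$. Both claims follow, the second by the Borel--Cantelli lemma.
\end{proof}

We can now finish the proof of Theorem \ref{main}. By Lemmas \ref{univ} and \ref{conc}, $\mu_n\to\nu$ along a subsequence if and only if $\bar\mu_n\to\nu$ along it. Under (A4), a countable dense family of test functions shows that this convergence is almost sure. This completes (iii). The measures $\bar\mu_n$ are tight, symmetric and determined by $\Sigma_n$, which gives the corresponding assertions of (ii).

Suppose that $\bar\mu_n\to\nu$ along a subsequence, and pass to a further subsequence with $\sigma_n\to\sigma$. If $\sigma=0$, then $Q_n\to0$ by Lemma \ref{Qs}, and $\nu$ is the semicircle law by Lemma \ref{limit}. If $\sigma>0$, Lemma \ref{upper} and the portmanteau theorem give
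\[
\nu\big(((\sigma+35\eps)x,\infty)\big)\le e^{-x^2/2},\qquad x\ge x_0(\eps).
\]
Together with Lemma \ref{lower}, this proves \eqref{tail}. In both cases $\nu$ determines $\sigma$, so $\sigma_n$ converges along the original subsequence. This proves (ii).

In (i), sufficiency follows from Lemma \ref{limit}. Conversely, if $\mu_n$ tends to the semicircle law, then $\sigma_n\to0$ by (ii), and $Q_n\to0$ by Lemma \ref{Qs}. \qed

\section{Proof of Theorem \ref{stat}}

Lemmas \ref{univ}, \ref{limit} and \ref{conc} give $\mu_n\to\nu_\rho$. It remains to prove $\sigma_n^2\to K\kappa(\rho)$, since the statement about atoms then follows from Theorem \ref{main}. By (A5) and Lemma \ref{Qs}, we may assume that $\Sigma_n(p,q)=\hat\rho(p-q)$. Then
\begin{equation}\label{srho}
s_n(v,v)^2=\frac2n\sum_{r\ge1}\int|c_r(\alpha)|^2\rho(d\alpha),\qquad c_r(\alpha)=\sum_pe(\alpha p)\bar v_pv_{p+r},
\end{equation}
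where $v$ is extended by zero outside $\{1,\dots,n\}$.

\smallskip
\emph{Lower bound.} Let $f\in C^1[0,1]$ have $L^2$ norm $1$, and let $w$ be a finitely supported probability vector on $\T$. Put
\[
v_p=n^{-1/2}f(p/n)\sum_\theta\sqrt{w(\theta)}\,e(\theta p).
\]
Summation by parts removes the oscillating terms. It shows that $\|v\|\to1$ and that, for fixed $\alpha$ and uniformly in $r$,
\[
c_r(\alpha)=(f\star f)(r/n)\sum_\theta\sqrt{w(\theta)w(\theta+\alpha)}\,e(\theta r)+o(1).
\]
Sum the squared modulus over $r$ in the same way, and note that $|f\star f|$ is even. Dominated convergence in \eqref{srho} gives
\[
s_n(v,v)^2\to\int_\R|f\star f|^2\cdot\sum_{\theta,\theta'}w(\theta)w(\theta')\rho_{\theta-\theta'} .
\]
As $C^1[0,1]$ is dense in $L^2[0,1]$, we get $\liminf\sigma_n^2\ge K\kappa(\rho)$.

\smallskip
\emph{Upper bound.} Let $v$ be a maximizer, and let $h(\theta)=|\sum_pv_pe(-p\theta)|^2$, a probability density on $\T$. We have $|c_{-r}(\alpha)|=|c_r(-\alpha)|$, and $\rho$ is symmetric. So \eqref{srho} and Parseval's identity give
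\begin{equation}\label{hh}
\sigma_n^2\le\frac1n\int\rho(d\alpha)\int_\T h(\theta)h(\theta+\alpha)\,d\theta .
\end{equation}
Put $m=\sqrt n$, and define
\[
F(\theta)=\Big(\frac{\sin\pi m\theta}{\pi m\theta}\Big)^2,\qquad H(\phi)=\int_\R F(\theta-\phi)h(\theta)\,d\theta .
\]
For each $\phi$ we have $F(\theta-\phi)h(\theta)=|\hat g(\theta)|^2$, where $g$ is the convolution of $\sum_pv_p\delta_p$ with $m^{-1}e(\phi\,\cdot)1_{[0,m]}$. This function is supported in an interval of length $n+m$. By scaling in the definition of $K$,
\[
\int_\R|\hat g|^4=\int_\R|g\star g|^2\le K(n+m)H(\phi)^2 .
\]
The Cauchy--Schwarz inequality now gives
\[
\int_\R F(\theta-\phi)^2h(\theta)h(\theta+\alpha)\,d\theta\le K(n+m)H(\phi)H(\phi+\alpha).
\]
Integrate over $\phi\in[0,1]$, divide by $\int_\R F^2$, and insert the result in \eqref{hh}. We obtain
\[
\sigma_n^2\le K\Big(1+\frac mn\Big)I_n,\qquad I_n=\iint_{\T^2}h(\theta)h(\theta')\,(\Psi_n*\rho)(\theta'-\theta)\,d\theta\,d\theta',
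\]
where $\Psi_n(\theta)=\sum_{j\in\Z}(F*F)(\theta+j)/\int F^2$.

By scaling, $\Psi_n(\theta)=\sum_j\psi(m(\theta+j))$ for a fixed function $\psi$ with $0\le\psi\le1$ and $\psi(y)=O(y^{-2})$. Hence $\Psi_n\le1+o(1)$, and $\Psi_n\to0$ uniformly outside each neighborhood of $0$ in $\T$. It follows that
\begin{equation}\label{usc}
\limsup_n\,(\Psi_n*\rho)(\theta_n)\le\rho_\theta\qquad\text{whenever }\theta_n\to\theta .
\end{equation}

Fix $J\ge2$. Sampling $J$ independent points with density $h$ shows that there are $\theta_1^{(n)},\dots,\theta_J^{(n)}\in\T$ with
\[
\Big(1-\frac1J\Big)I_n\le\frac1{J^2}\sum_{i,j}(\Psi_n*\rho)\big(\theta_i^{(n)}-\theta_j^{(n)}\big).
\]
Pass to a subsequence along which $I_n$ tends to its upper limit and these points converge to $\theta_1,\dots,\theta_J$. Apply \eqref{usc}, and take $w=J^{-1}\sum_i\delta_{\theta_i}$ in the definition of $\kappa(\rho)$. This gives $(1-1/J)\limsup I_n\le\kappa(\rho)$. Letting $J\to\infty$ completes the proof. \qed

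\end{document}
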